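\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand\br{\mathbb{R}}
\newcommand\bz{\mathbb{Z}}
\newcommand\bh{\mathbb{H}}
\newcommand\bs{\mathbb{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\cC{\mathcal{C}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\iip[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Isoparametric hypersurfaces of products]{Isoparametric hypersurfaces of a product of two hyperbolic spaces or of two spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

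\begin{abstract}
We classify the isoparametric hypersurfaces of a product of two real hyperbolic spaces, and those of a product of two spheres unless the spheres have the same odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface is \emph{isoparametric} if it and its nearby parallel hypersurfaces have constant mean curvature. The subject goes back to Levi-Civita, Segre and Cartan. In hyperbolic space, every such hypersurface is an open subset of a homogeneous one \cite{Ca1}. In the sphere, the classification rests on the work of M\"unzner \cite{Mu} and was finished by Chi \cite{Chi} (see \cite{CR} for an account).

For products of two space forms, the case $\bs^2\times\bs^2$ was solved by Urbano \cite{Ur}, and the other products of two surfaces by Gao, Ma and Yao \cite{GMY1,GMY2}. A Euclidean factor was treated in \cite{LP1} when it is a line, and in \cite{TXY} in general. De Lima and Pipoli \cite{LP2} showed that the angle between the normal and the factors is constant, and obtained a classification under an additional condition at one point. The most complete result we know is due to Chen, Liu and Yang \cite{CLY}. They classify the isoparametric submanifolds of any codimension in products of simply connected space forms, with two exceptions: hypersurfaces of $\bh^{n_1}\times\bh^{n_2}$ and hypersurfaces of $\bs^{n_1}\times\bs^{n_2}$.

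We settle the first of these cases, and the second unless $n_1=n_2$ is odd. The curvatures $\kappa_1,\kappa_2$ of the factors are arbitrary, and the hypersurfaces need not be complete. We call a hypersurface \emph{decomposable} if it is an open subset of the product of an isoparametric hypersurface of one factor with the other factor.

\begin{maintheorem}\label{A}
Let $M$ be a connected isoparametric hypersurface of $\bh^{n_1}(\kappa_1)\times\bh^{n_2}(\kappa_2)$, $n_1,n_2\ge2$. Then one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $M$ is decomposable;
\item $M$ is an open subset of a level set of a linear combination of two Busemann functions, one on each factor;
\item $n_1=n_2$, and $M$ is an open subset of a tube around the graph of a homothety between the factors.
\end{enumerate}
In particular, $M$ is an open subset of a homogeneous hypersurface.
\end{maintheorem}

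\begin{maintheorem}\label{B}
Let $M$ be a connected isoparametric hypersurface of $\bs^{n_1}(\kappa_1)\times\bs^{n_2}(\kappa_2)$, where either $2\le n_1<n_2$, or $n_1=n_2$ is even. Then one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $M$ is decomposable;
\item $n_1=n_2$, and $M$ is an open subset of a tube around the graph of a homothety between the factors;
\item $(n_1,n_2)$ is $(2,3)$, $(4,7)$ or $(8,15)$, and $M$ is an open subset of a tube around the graph of a Hopf map $\bs^{n_2}\to\bs^{n_1}$.
\end{enumerate}
\end{maintheorem}

These statements are proved as Theorem~\ref{hyp} in Section~\ref{s:class} and Theorem~\ref{sph} in Section~\ref{s:sph}. The hypersurfaces in them are known and are described in Section~\ref{s:ex}. For the homogeneous hypersurfaces of products of hyperbolic spaces, see \cite{DDO}.

The proof of Theorem~\ref{A} builds on two ideas which Kim, Nikolayevsky and Tojeiro \cite{KNT} used for hypersurfaces of constant sectional curvature. The first is that rescaling the factors separately does not change the Levi-Civita connection. In Section~\ref{s:resc} we use this to choose radii for which $M$ has constant principal curvatures. The second is to view the product in a pseudo-Euclidean space, where a light-like normal field with zero shape operator confines a hypersurface to a degenerate hyperplane. In our setting the shape operator of the light-like normal only has a kernel. The leaves of that kernel are degenerate affine sections of the product, and moving along them gives an identity of Cartan's type (Lemma~\ref{l:null}). The use of Jacobi determinants is standard in the subject (see, e.g., \cite{Ur,LP1}), and the homotopy fibre in Section~\ref{s:sph} is the one studied by Grove and Halperin \cite{GH}.

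\begin{remark}
We do not classify the isoparametric hypersurfaces of $\bs^n\times\bs^n$ for odd $n$. Theorem~\ref{sph}(i) reduces that case to a problem on bihomogeneous polynomials, and Remark~\ref{r:odd} shows that the answer there is different.
\end{remark}

\section{Preliminaries}\label{s:pre}

Let $Q^n$ be the quadric $\ip xx=\varepsilon$. For $\varepsilon=1$ this is the unit sphere of Euclidean $\br^{n+1}$, and for $\varepsilon=-1$ we take one sheet of the hyperboloid in Lorentzian $\br^{n+1}$. Put $\omega=\sqrt{-1}$ in the first case and $\omega=1$ in the second, and let
\[
C(s)=\cosh\omega s,\qquad S(s)=\omega^{-1}\sinh\omega s .
\]

In $Q^n$, a hypersurface is isoparametric if and only if its principal curvatures are constant. We take these to be the eigenvalues of $\nabla N$, where $N$ is the unit normal. We need the following classical results (see also \cite[Chapter~3]{CR}).

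\smallskip
\noindent\emph{Cartan's theorem} \cite{Ca1}. A connected isoparametric hypersurface of $\bh^n$ is an open subset of a homogeneous one. If it has two distinct principal curvatures $\lambda$ and $\mu$, then $\lambda\mu=1$.

\smallskip
\noindent\emph{M\"unzner's theorem} \cite{Mu}. The distinct principal curvatures of a connected isoparametric hypersurface of $\bs^n$ are $\cot(\theta+k\pi/g)$, $0\le k<g$, where $0<\theta<\pi/g$ and $g\in\{1,2,3,4,6\}$. If $r$ is the signed distance from it, then $F=\cos g(\theta+r)$ is the restriction of a homogeneous polynomial of degree $g$. On $\bs^n$ this polynomial satisfies
\[
|\nabla F|^2=g^2(1-F^2),\qquad \Delta F=-g(g+n-1)F+c,
\]
with $c$ determined by the multiplicities, and its regular level sets are connected. If $g=4$ or $6$, their dimension is even. If $g=2$, they are products of two spheres of positive dimension. If $g=3$, their dimension is $3$, $6$, $12$ or $24$, and in dimension $3$ they are quotients of $\bs^3$ by the quaternion group of order $8$ \cite{Ca2}.

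\smallskip
Let $n_1,n_2\ge2$ and $p_i=n_i-1$. We regard the product of space forms of curvatures $\kappa_i=\varepsilon/R_i^2$ as the fixed manifold $Q^{n_1}\times Q^{n_2}$, with points $z=(x,y)$ and metric
\[
R_1^2\ip{V_1}{W_1}+R_2^2\ip{V_2}{W_2}.
\]
Its Levi-Civita connection $\nabla$ and its divergence operator do not depend on $R_1$ and $R_2$. We write $\nabla_i$ and $\Delta_i$ for the gradient and the Laplacian of the unit quadric $Q^{n_i}$.

Let $M$ be a connected isoparametric hypersurface with unit normal $\xi$. The signed distance $u$ from $M$ locally satisfies $\Delta u=h(u)$ for some function $h$. Since $M$ has constant mean curvature, it is real analytic. The hypersurfaces in our lists are closed and analytic, so it suffices to identify one nonempty open subset of $M$. We therefore shrink $M$ whenever convenient.

If one component of $\xi$ vanishes on an open set, then $M$ is decomposable. From now on we exclude this case and write
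\[
\xi=aN_1+bN_2,\qquad a,b>0,
\]
where $N_i$ is tangent to the $i$-th factor and $\ip{N_i}{N_i}=1$. Put $\alpha=R_1^2a$ and $\beta=R_2^2b$, so that $a\alpha+b\beta=1$, and define
\[
\iip VW=\alpha\ip{V_1}{W_1}+\beta\ip{V_2}{W_2}.
\]
Let $T_i$ be the orthogonal complement of $N_i$ in $TQ^{n_i}$, and let $T=T_1\oplus T_2\subset TM$. Define $A\colon T\to T$ by
\[
AV=\nabla_V(N_1+N_2).
\]
The form $\iip{AV}W$ is the second fundamental form of $M$ restricted to $T$, up to sign. Hence $A$ is self-adjoint for $\iip\cdot\cdot$. With blocks taken relative to $T_1\oplus T_2$, set
\[
D_z(s,t)=\det\big(\diag(C(s),C(t))+\diag(S(s),S(t))A_z\big).
\]
This is a linear combination of the functions $e^{\omega(js+kt)}$ with integers $|j|\le p_1$ and $|k|\le p_2$. The coefficient of $e^{\pm\omega(p_1s+p_2t)}$ is $2^{-p_1-p_2}\det(I\pm\omega^{-1}A_z)$.

Both projections of $M$ are submersions. The \emph{slice} $M_y=\{x:(x,y)\in M\}$ is a hypersurface of $Q^{n_1}$ with unit normal $N_1$. Its principal curvatures $\lambda_j$ are the eigenvalues of the $T_1$-block of $A$, so
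\begin{equation}\label{slice}
D_z(s,0)=\prod_{j=1}^{p_1}\big(C(s)+\lambda_jS(s)\big).
\end{equation}
The same applies to the slices in $Q^{n_2}$.

The Jacobian of the map $z\mapsto\exp_z(\tau\xi)$ has logarithmic derivative $h(\tau)$. It is therefore a function $J(\tau)$ independent of $z\in M$. The next lemma is known (\cite{LP2}; see also \cite[Section~7]{CLY}), and we include a short proof.

\begin{lemma}\label{l:angle}
The functions $a$ and $b$ are constant.
\end{lemma}

\begin{proof}
The Jacobi operator of $\xi$ equals $\varepsilon a^2$ on $T_1$ and $\varepsilon b^2$ on $T_2$, and it vanishes on the line of $TM$ orthogonal to $T$. Hence $J(\tau)$ is the determinant of
\[
\diag\big(C(a\tau),C(b\tau),1\big)+\diag\big(a^{-1}S(a\tau),b^{-1}S(b\tau),\tau\big)\nabla\xi .
\]
By linearity in the last row, $J(\tau)=D_z(a\tau,b\tau)+\tau\widetilde D_z(a\tau,b\tau)$, where $\widetilde D_z$ is a linear combination of the same exponentials as $D_z$.

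Suppose that $da\ne0$ on an open set, and shrink $M$ to it. A line meets the ellipse $R_1^2a^2+R_2^2b^2=1$ in at most two points, and the fixed function $J$ has finitely many exponents. So for all but finitely many values of $a$, the numbers $\omega(ja+kb)$ are pairwise distinct, and none with $(j,k)\ne(0,0)$ is an exponent of $J$. Thus $D_z\equiv1$ for a dense set of $z$, and then for all $z\in M$.

It follows that no factor in \eqref{slice} has a complex zero. This is impossible if $\varepsilon=1$. If $\varepsilon=-1$, it gives $\lambda_j=\pm1$, and the two signs occur equally often. The slices then have the constant principal curvatures $1$ and $-1$, contrary to Cartan's theorem.
\end{proof}

Extend $N_1$ and $N_2$ to a neighbourhood $\Omega$ of $M$ by parallel transport along the normal geodesics, and define $T$ and $A$ on $\Omega$ as before. Then $du=\iip{N_1+N_2}\cdot$ and
\[
\operatorname{Hess}u(V,W)=\iip{\nabla_V(N_1+N_2)}W .
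\]
This vanishes for $W=N_1,N_2$, and so by symmetry $\nabla_{N_i}N_j=0$ for all $i,j$. The fields $N_1$ and $N_2$ therefore commute, and their joint flow is
\[
\varphi_{s,t}(x,y)=\big(C(s)x+S(s)N_1,\ C(t)y+S(t)N_2\big).
\]
It satisfies $u\circ\varphi_{s,t}=u+\alpha s+\beta t$, and its Jacobian at $z$ is $D_z(s,t)$. In parallel frames,
\begin{equation}\label{ric}
A\circ\varphi_{\tau,\tau}=\big(C(\tau)A-\varepsilon S(\tau)\big)\big(C(\tau)+S(\tau)A\big)^{-1}.
\end{equation}

\begin{lemma}\label{l:fact}
For $z\in M$, put $E_z(\sigma)=D_z(\beta\sigma,-\alpha\sigma)$. Then
\begin{equation}\label{fact}
D_z(a\tau+\beta\sigma,\ b\tau-\alpha\sigma)=J(\tau)E_z(\sigma),\qquad \tau,\sigma\in\mathbb C .
\end{equation}
If neither $\omega$ nor $-\omega$ is an eigenvalue of $A_z$, then
\begin{equation}\label{onevar}
p_1\beta=p_2\alpha\qquad\text{and}\qquad D_z(s,t)=J(\alpha s+\beta t).
\end{equation}
\end{lemma}

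\begin{proof}
For small real $s,t$ we have
\[
(a\partial_s+b\partial_t)\log D_z=\operatorname{div}(aN_1+bN_2)\big(\varphi_{s,t}(z)\big)=h(\alpha s+\beta t).
\]
Substitute $(s,t)=(a\tau+\beta\sigma,b\tau-\alpha\sigma)$, so that $\alpha s+\beta t=\tau$. Integrating in $\tau$ gives \eqref{fact} near the origin, and both sides are entire.

Under the last hypothesis, the coefficients of $e^{\pm\omega(p_1s+p_2t)}$ in $D_z$ are nonzero. Recall that $J(\tau)=D_z(a\tau,b\tau)$ and $a,b>0$. Divide \eqref{fact} by $e^{\pm\omega(p_1a+p_2b)\tau}$ and let $\omega\tau\to\pm\infty$ along the real axis. We obtain $E_z(\sigma)=e^{\pm\omega(p_1\beta-p_2\alpha)\sigma}$ for both signs, which gives \eqref{onevar}.
\end{proof}

\section{The examples}\label{s:ex}

Let $F$ be a function such that $|\nabla_iF|^2$ and $\Delta_iF$, $i=1,2$, are functions of $F$. For any $R_1,R_2$, the squared gradient and the Laplacian of $F$ in the product metric are then functions of $F$. So the regular level sets of $F$ are isoparametric for all radii.

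\begin{example}\label{e1}
Let $\varepsilon=-1$, let $w_i\in\br^{n_i+1}$ be light-like, and let $c_1c_2\ne0$. The function
\[
F=c_1\log|\ip x{w_1}|+c_2\log|\ip y{w_2}|
\]
has $|\nabla_iF|^2=c_i^2$ and $\Delta_iF=c_ip_i$. The product of the stabilisers of the lines $\br w_i$ is transitive on the ambient space and changes $F$ by constants. Hence the level sets are homogeneous. For $c_1=-c_2$ they are the degenerate hyperplane sections of \cite[Example~2(c)]{KNT}.
\end{example}

\begin{example}\label{e2}
Let $n_1=n_2=n$, let $\Phi$ be an isometry of $Q^n$, and let $F=\ip x{\Phi y}$. Then $|\nabla_iF|^2=\varepsilon(1-F^2)$ and $\Delta_iF=-\varepsilon nF$. The regular level sets are the tubes around the graph of $\Phi$, and the diagonal isometry group is transitive on them.
\end{example}

\begin{example}\label{e3}
Let $\varepsilon=1$ and $m\in\{2,4,8\}$. Let $P_0,\dots,P_m$ be a Clifford system on $\br^{2m}$, that is, a set of symmetric matrices with $P_iP_j+P_jP_i=2\delta_{ij}I$. Then $H(y)=(\ip{P_iy}y)_{i=0}^m$ is the Hopf map $\bs^{2m-1}\to\bs^m$, up to isometries of the two spheres (see \cite{FKM}). On $\bs^m\times\bs^{2m-1}$, the function $F=\ip x{H(y)}$ satisfies
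\[
4|\nabla_1F|^2=|\nabla_2F|^2=4(1-F^2),\qquad 4\Delta_1F=\Delta_2F=-4mF .
\]
Its regular level sets are the tubes around the graph of $H$. They are orbits of $U(2)$, $Sp(2)$ and $Spin(9)$, respectively.
\end{example}

\section{Rescaling the factors}\label{s:resc}

The metric $\iip\cdot\cdot$ is obtained from the given one by rescaling the factors. In this metric, the gradient of $u$ is $N_1+N_2$ and has constant length. The principal curvatures of $M$ are $0$ and a fixed multiple of the eigenvalues of $A$. We show that these are constant, assuming $\varepsilon=-1$ throughout this section and the next.

The first lemma locates the zeros of $D_z$. Its proof starts with the usual argument for stability of determinantal polynomials (cf.\ \cite{BB}).

\begin{lemma}\label{l:zero}
Let $c,d>0$ and $\gamma\in\mathbb C$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $D_z$ vanishes on the complex line $cs-dt=\gamma$, then $c=d$.
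\item If $D_z$ vanishes on the complex line $cs+dt=\gamma$, then $c=d$ and $\Im\gamma\in c\pi\bz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U=\{(\sigma_1,\sigma_2)\in\br^2:\sin2\sigma_1>0,\ \sin2\sigma_2>0\}$. If $(\Im s,\Im t)\in\mathcal U$, then $\coth s$ and $\coth t$ have negative imaginary parts. So for any nonzero $V\in T\otimes\mathbb C$, the number
\[
\alpha|V_1|^2\coth s+\beta|V_2|^2\coth t+\iip{AV}{\overline V}
\]
is not real. Hence $\diag(\coth s,\coth t)+A$ is invertible and $D_z(s,t)\ne0$.

The image of $\mathcal U$ under $c\sigma_1\pm d\sigma_2$ contains an open interval of length $(c+d)\pi/2$. It is also invariant under translations by $c\pi$ and by $d\pi$. If $c\ne d$, it is therefore all of $\br$. If $c=d$ and the sign is $+$, it contains $\br\setminus c\pi\bz$. In either (a) or (b), $\Im\gamma$ lies outside this image, and the lemma follows.
\end{proof}

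\begin{proposition}\label{p:resc}
The eigenvalues of $A$ are constant on $M$.
\end{proposition}

\begin{proof}
The eigenvalues are determined by the function $D_z(\tau,\tau)$. If $a=b$, this function equals $J(\tau/a)$ and we are done.

Let $a\ne b$. If $E_z(\sigma_0)=0$, then by \eqref{fact} $D_z$ vanishes on the line $bs-at=\sigma_0$, contrary to Lemma~\ref{l:zero}(a). So $E_z$ is an entire function of exponential type without zeros. Since $E_z(0)=1$, we have $E_z(\sigma)=e^{\lambda\sigma}$. The number $\lambda=E_z'(0)$ is continuous in $z$ and belongs to the finite set of exponents $j\beta-k\alpha$, so it is constant. By \eqref{fact}, $D_z$ does not depend on $z$.
\end{proof}

\section{The classification}\label{s:class}

The following theorem, together with Cartan's theorem and Section~\ref{s:ex}, gives Theorem~\ref{A}.

\begin{theorem}\label{hyp}
Let $M$ be a connected isoparametric hypersurface of $\bh^{n_1}(\kappa_1)\times\bh^{n_2}(\kappa_2)$, $n_1,n_2\ge2$, which is not decomposable.
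\begin{enumerate}[label={\rm(\roman*)}]
\item If $1$ or $-1$ is an eigenvalue of $A$, then $M$ is an open subset of a hypersurface of Example~\ref{e1}.
\item Otherwise $n_1=n_2$, and $M$ is an open subset of a hypersurface of Example~\ref{e2}.
\end{enumerate}
\end{theorem}

We begin with two lemmas on $K=\ker(A-I)$. Its orthogonal complement in $(T,\iip\cdot\cdot)$ is denoted by $K^\perp$.

\begin{lemma}\label{l:null}
At every point of $M$, all $V\in K$ and $W\in K^\perp$ satisfy
\begin{equation}\label{cartan}
\alpha\big(|V_1|^2|W_1|^2-2\ip{V_1}{W_1}^2\big)+\beta\big(|V_2|^2|W_2|^2-2\ip{V_2}{W_2}^2\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\iip\cdot\cdot$ to $\br^{n_1+1}\oplus\br^{n_2+1}$, where it has index $2$. Put
\[
X=x-N_1,\qquad Y=y-N_2,\qquad \Psi=(X,Y).
\]
The vectors $X$ and $Y$ are light-like, $\ip xX=\ip yY=-1$, and $\Psi$ is normal to $M$ in this pseudo-Euclidean space. We have
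\[
d\Psi(V)=(I-A)V\quad(V\in T),\qquad d\Psi(N_1)=(-X,0),\qquad d\Psi(N_2)=(0,-Y).
\]
By Proposition~\ref{p:resc} and \eqref{ric}, $\dim K$ is constant on $\Omega$. So, locally, $\Psi$ is a submersion with connected fibres onto a submanifold $\cC$. The fibres are tangent to $K$, and
\[
T_{\Psi(z)}\cC=K^\perp(z)\oplus\br(X,0)\oplus\br(0,Y).
\]
Since $du(K)=0$, we can write $u=\psi\circ\Psi$. Differentiating $\ip xX=\ip yY=-1$ gives $du=\alpha\ip x{dX}+\beta\ip y{dY}$. Thus
\begin{equation}\label{leg}
d\psi=\iip z\cdot\qquad\text{on }T_{\Psi(z)}\cC .
\end{equation}

\emph{The fibres.} Fix $z_0=(x_0,y_0)\in M$, and from now on let $(X,Y)=\Psi(z_0)$. The fibre through $z_0$ lies in $M$. For a point $z$ of it, $z-z_0$ is orthogonal to $T_{\Psi(z_0)}\cC$ by \eqref{leg}. In particular $\ip{x-x_0}X=0$, so $x=x_0+V_1+cX$ with $V_1\in T_1(z_0)$. The condition $\ip xx=-1$ gives $c=\frac12|V_1|^2$. The same holds for $y$, and orthogonality to $K^\perp(z_0)$ gives $V\in K(z_0)$. Hence $z$ has the form
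\begin{equation}\label{fibre}
z(V)=\big(x_0+V_1+\tfrac12|V_1|^2X,\ \ y_0+V_2+\tfrac12|V_2|^2Y\big),\qquad V\in K(z_0).
\end{equation}
The fibre has dimension $\dim K$, so it contains $z(V)$ for all small $V\in K(z_0)$.

\emph{A quadratic form with constant eigenvalues.} For $z=(x,y)\in\Omega$, define a function on $\cC$ by
\[
\Theta_z(X',Y')=\psi(X',Y')+\alpha\log\big(-\ip x{X'}\big)+\beta\log\big(-\ip y{Y'}\big).
\]
By \eqref{leg}, $\Psi(z)$ is a critical point of $\Theta_z$. Let $B_z$ be the Hessian there. Differentiate the critical point equation with respect to $z$, first along $V\in T(z)$ and then along $N_1$ and $N_2$. For $z$ in our fibre and $W\in T_{\Psi(z_0)}\cC$, this gives
\begin{equation}\label{hess}
B_z\big((I-A_z)V,W\big)=\iip VW,\qquad B_z\big((X,0),W\big)=B_z\big((0,Y),W\big)=0 .
\end{equation}
So $B_z$ descends to the quotient $\mathcal W$ of $T_{\Psi(z_0)}\cC$ by the span of $(X,0)$ and $(0,Y)$. The form $\iip\cdot\cdot$ induces a Euclidean inner product on $\mathcal W$, which does not depend on the point $z$ of the fibre. The projection $K^\perp(z)\to\mathcal W$ is an isometry, and by \eqref{hess} it identifies $B_z$ with the inverse of $(I-A_z)|_{K^\perp(z)}$. By Proposition~\ref{p:resc}, the eigenvalues of $B_z$ on $\mathcal W$ are constant along the fibre.

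\emph{The identity.} Let $V\in K(z_0)$ and $W\in K^\perp(z_0)$. Take a curve in $\cC$ through $(X,Y)$ with velocity $W$ and acceleration $(\ddot X,\ddot Y)$. Its components are light-like, so $\ip X{\ddot X}=-|W_1|^2$ and $\ip Y{\ddot Y}=-|W_2|^2$. For $z$ in the fibre,
\[
B_z(W,W)=\ddot\psi-\alpha\big(\ip x{\ddot X}+\ip x{W_1}^2\big)-\beta\big(\ip y{\ddot Y}+\ip y{W_2}^2\big).
\]
Substituting $z=z(\rho V)$ from \eqref{fibre}, we get $B_{z(\rho V)}=B^0+\rho B^1+\rho^2B^2$, where $2B^2(W,W)$ is the left-hand side of \eqref{cartan}. The squared norm of $B_{z(\rho V)}$ is a polynomial in $\rho$ which is constant for small $\rho$. Its coefficient of $\rho^4$ is $\|B^2\|^2$, and so $B^2=0$.
\end{proof}

\begin{lemma}\label{l:split}
If $K\ne0$, then at every point of $M$ either $T_1\subset K$ or $T_2\subset K$.
\end{lemma}

\begin{proof}
Suppose that some nonzero $V\in K$ has $V_2=0$. Every $W\in K^\perp$ then has $\ip{V_1}{W_1}=0$, and \eqref{cartan} gives $W_1=0$. So $K^\perp\subset T_2$, that is, $T_1\subset K$. In the same way, a nonzero $V\in K$ with $V_1=0$ gives $T_2\subset K$.

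Otherwise both projections $K\to T_i$ are injective, and so $\dim K^\perp\ge\max(p_1,p_2)$. Fix a nonzero $V\in K$, and let $W\in K^\perp$. If $\ip{V_1}{W_1}=0$, then also $\ip{V_2}{W_2}=0$, and \eqref{cartan} gives $W=0$. Hence $\dim K^\perp\le1$, which forces $p_1=p_2=\dim K^\perp=1$. But then the left-hand side of \eqref{cartan} equals $-\alpha|V_1|^2|W_1|^2-\beta|V_2|^2|W_2|^2$. This is negative for $W\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
By Proposition~\ref{p:resc}, the same one of the following two cases occurs at all points of $M$.

\smallskip
\underline{Case 1. $1$ or $-1$ is an eigenvalue of $A$.} Replacing $\xi$ by $-\xi$ changes the sign of $A$, so we may assume that $K\ne0$. By Lemma~\ref{l:split}, after shrinking $M$ and possibly exchanging the factors, $A=I$ on $T_1$. Then $A$ preserves $T_2$. By \eqref{ric}, both properties hold on $\Omega$. The mixed Hessian of $u$ therefore vanishes, and locally $u=u_1(x)+u_2(y)$.

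At $(x,y)\in M$, the eigenvalues of $A|_{T_2}$ are the principal curvatures at $y$ of the level set of $u_2$. They are constant on $M$, and $M$ projects onto an open subset of $\bh^{n_2}$. So they are constant along the geodesics tangent to $N_2$. Along these geodesics they satisfy the Riccati equation $\lambda'=1-\lambda^2$, and hence they equal $\pm1$. By Cartan's theorem they all have the same sign, so $A=\delta I$ on $T_2$, with $\delta=\pm1$.

It follows that the light-like vectors
\[
w_1=e^{u_1/\alpha}(x-N_1),\qquad w_2=e^{\delta u_2/\beta}(y-\delta N_2)
\]
are constant. Taking their inner products with $x$ and $y$, we obtain
\[
u=\alpha\log|\ip x{w_1}|+\delta\beta\log|\ip y{w_2}|,
\]
as in Example~\ref{e1}.

\smallskip
\underline{Case 2. Neither $1$ nor $-1$ is an eigenvalue of $A$.} Now \eqref{onevar} holds. The function $J$ contains both exponentials $e^{\pm(p_1a+p_2b)\tau}$ with nonzero coefficients, so it has a complex zero. For each zero $\gamma$, the function $D_z$ vanishes on the line $\alpha s+\beta t=\gamma$. By Lemma~\ref{l:zero}(b), $\alpha=\beta$ and $\Im\gamma\in\alpha\pi\bz$. Then $p_1=p_2$ by \eqref{onevar}.

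The product \eqref{slice} equals $J(\alpha s)$, so the slices $M_y$ have the same constant principal curvatures $\lambda_j$. This product contains both $e^{\pm p_1s}$, so $\lambda_j\ne\pm1$. If $|\lambda_j|<1$, the corresponding factor has a zero with imaginary part $\pi/2$, which we have just excluded. Hence $|\lambda_j|>1$ for all $j$, and by Cartan's theorem all the $\lambda_j$ are equal. After changing the sign of $\xi$ if necessary, $\lambda_j=\coth r$ with $r>0$.

The map $f=\cosh r\,x-\sinh r\,N_1$ from $M$ to $\bh^{n_1}$ is then constant along the slices. So, locally, $f=f(y)$. On $M$ we have $\ip x{f(y)}=-\cosh r$ and
\[
x=\cosh r\,f(y)+\sinh r\,\nu,
\]
where $\nu$ is a unit tangent vector at $f(y)$. At a point of $M$, the differential of $-\ip x{f(y)}$ is
\[
V\mapsto\sinh r\,\big(\ip{N_1}{V_1}-\ip\nu{f_*V_2}\big).
\]
It annihilates $TM$, and so it is a multiple of $du=\alpha(\ip{N_1}\cdot+\ip{N_2}\cdot)$. Thus the transpose of $f_*$ sends $\nu$ to the unit vector $-N_2$.

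For fixed $y$, the vector $\nu$ ranges over an open subset of the unit sphere at $f(y)$. Hence the transpose of $f_*$ preserves lengths. As $n_1=n_2$, the map $f$ is a local isometry, and it extends to an isometry $\Phi$. So $M$ is given by $\ip x{\Phi y}=-\cosh r$, as in Example~\ref{e2}.
\end{proof}

\section{Isoparametric hypersurfaces of $\bs^{n_1}\times\bs^{n_2}$}\label{s:sph}

In this section $\varepsilon=1$. Part (i) of the next theorem is a version of M\"unzner's theorem for products. It shows in particular that the class of isoparametric hypersurfaces does not depend on the radii. Part (ii) gives Theorem~\ref{B}.

\begin{theorem}\label{sph}
Let $M$ be a connected isoparametric hypersurface of $\bs^{n_1}(\kappa_1)\times\bs^{n_2}(\kappa_2)$, $2\le n_1\le n_2$, which is not decomposable.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are $g_1,g_2\in\{1,2,3,4,6\}$ with $p_1/g_1=p_2/g_2$, and a bihomogeneous polynomial $F$ of bidegree $(g_1,g_2)$, such that $M$ is an open subset of a regular level set of $F$. On the product of the unit spheres, for some constants $c_1,c_2$,
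\begin{equation}\label{CM}
|\nabla_iF|^2=g_i^2(1-F^2),\qquad \Delta_iF=-g_i(g_i+p_i)F+c_i,\qquad i=1,2 .
\end{equation}
\item If $n_1<n_2$, or if $n_1=n_2$ is even, then $F$ is as in Example~\ref{e2} or Example~\ref{e3}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
The eigenvalues of $A$ are real, so \eqref{onevar} holds. By \eqref{slice}, all the slices in $\bs^{n_i}$ have the same constant principal curvatures $\cot(\theta_i+k\pi/g_i)$, where $0<\theta_i<\pi/g_i$. The zero sets of $J(\alpha s)$ and $J(\beta t)$ are then $-\theta_1+(\pi/g_1)\bz$ and $-\theta_2+(\pi/g_2)\bz$. Comparing them, we get
\[
\alpha/g_1=\beta/g_2=:\mu,\qquad g_1\theta_1=g_2\theta_2=:\theta .
\]
By \eqref{onevar}, $p_1/g_1=p_2/g_2$.

Put $F=\cos(\theta+u/\mu)$ on a small product neighbourhood of a point of $M$. For fixed $y$, the function $u/\alpha$ is the signed distance from $M_y$. By M\"unzner's theorem, $F(\cdot,y)$ is the restriction of a homogeneous polynomial of degree $g_1$. Likewise $F(x,\cdot)$ is the restriction of one of degree $g_2$.

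Choose points $x_j$ at which evaluation gives a basis of the dual of the space of homogeneous polynomials of degree $g_1$, and let $f_j$ be the dual basis. Then $F(x,y)=\sum_jf_j(x)F(x_j,y)$, so $F$ extends to a bihomogeneous polynomial. The equations \eqref{CM} hold on an open set by M\"unzner's theorem, and therefore everywhere.
\end{proof}

For part (ii), write $q=p_1$ and $p=p_2$, so that $q\le p$. Let $\Sigma=F^{-1}(\cos\theta)$ and fix $z_0=(x_0,y_0)\in M$. By \eqref{CM}, both projections of the compact manifold $\Sigma$ are submersions, and hence fibre bundles. The fibres through $z_0$ are compact connected isoparametric hypersurfaces
\[
L\subset\bs^{q+1},\qquad L'\subset\bs^{p+1},
\]
with $g_1$ and $g_2$ distinct principal curvatures, respectively.

We use the following standard facts (see \cite{Wh,To}). Here $\Omega$ denotes the loop space, $E$ the suspension, and $\partial\colon\pi_{k+1}(\bs^{q+1})\to\pi_k(\bs^q)$ the connecting homomorphism of the unit tangent bundle of $\bs^{q+1}$.
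\begin{enumerate}[label={\rm(T\arabic*)}]
\item For $k>q$, the group $\pi_{k+1}(\bs^{q+1})$ is finite unless $k=2q$ and $q$ is odd (Serre).
\item The groups $H_k(\Omega\bs^{q+1};\bz)$ are torsion-free. The Hurewicz map from $\pi_{2q+1}(\bs^{q+1})=\pi_{2q}(\Omega\bs^{q+1})$ to $H_{2q}(\Omega\bs^{q+1};\bz)=\bz$ is the Hopf invariant, up to sign.
\item Elements of odd Hopf invariant exist only for $q\in\{1,3,7\}$ (Adams \cite{Ad}). The Hopf invariant modulo $2$ factors through the stable stem $\pi_q^s$, and $\pi_3^s=\bz/24$, $\pi_7^s=\bz/240$.
\item For odd $q$, $\partial$ sends a generator of $\pi_{q+1}(\bs^{q+1})$ to twice a generator. For $q\in\{3,7\}$, a self-map of $\bs^q$ of degree $d$ acts on homotopy groups as multiplication by $d$. Consequently $\partial E\eta=\pm2\eta$ for all $\eta\in\pi_k(\bs^q)$.
\end{enumerate}

\begin{lemma}\label{l:L}
Let $q$ be odd and $g_1\ge2$. Then every map $\bs^q\to L$ has even degree, and every map $\gamma\colon L\to\bs^q$ satisfies $\gamma_*\pi_k(L)\subset8\pi_k(\bs^q)$ for $k\ge2$.
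\end{lemma}

\begin{proof}
By M\"unzner's theorem, either $L$ is a product of two spheres of dimensions less than $q$, or $q=3$ and $L$ is eightfold covered by $\bs^3$. In the first case the degree is zero, and $\gamma_*=0$ because $\gamma$ is null-homotopic on each factor. In the second case, maps from spheres of dimension at least $2$ lift to the covering. The composition of the covering map with $\gamma$ has degree divisible by $8$, and (T4) applies.
\end{proof}

\begin{lemma}\label{l:top}
Suppose that $p>q$, or that $p=q$ is odd. Then $g_1=1$. Moreover, if $p>q$, then $p=2q$ and $q\in\{1,3,7\}$.
\end{lemma}

\begin{proof}
If $q=1$, then $L$ is a circle and $g_1=1$. So we may assume that $p\ge2$.

Let $\cF$ be the space of paths $(c_1,c_2)$ in $\bs^{q+1}\times\bs^{p+1}$ which start on $\Sigma$ and end at $z_0$. We use paths of class $H^1$, so that parallel transport is defined. Since $\Sigma\to\bs^{p+1}$ is a fibration, so is the map $(c_1,c_2)\mapsto c_2$ from $\cF$ to the contractible space of paths ending at $y_0$. Its fibre over the constant path is the homotopy fibre of the inclusion $L\subset\bs^{q+1}$. That inclusion misses a point, and so is null-homotopic. The same argument applies with the factors exchanged. We obtain weak homotopy equivalences
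\begin{equation}\label{split}
L\times\Omega\bs^{q+1}\simeq\cF\simeq L'\times\Omega\bs^{p+1},
\end{equation}
in which each loop space corresponds to the loops at $z_0$ in the respective factor.

Let $\sigma\in\pi_p(\cF)$ be the image of a generator of $\pi_p(\Omega\bs^{p+1})$. By the second equivalence, its Hurewicz image modulo $2$ is nonzero. By the first, we can write
\[
\sigma=(\sigma',f)\in\pi_p(L)\oplus\pi_{p+1}(\bs^{q+1}).
\]
Define a map $\Gamma$ from $\cF$ to the unit sphere $\bs^q$ of $T_{x_0}\bs^{q+1}$ as follows: take the vector $\nabla_1F/|\nabla_1F|$ at the initial point of the path, and transport it parallelly along $c_1$. The map $\Gamma$ is constant on $\Omega\bs^{p+1}$, so $\Gamma_*\sigma=0$. On $\Omega\bs^{q+1}$ it is the holonomy map, which induces $\pm\partial$. Writing $\gamma$ for its restriction to the factor $L$, we get
\begin{equation}\label{rel}
\partial f=\pm\gamma_*\sigma'.
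\end{equation}

\smallskip
\underline{Case 1. $p=q$ is odd.} Suppose that $g_1\ge2$. By Lemma~\ref{l:L}, $\sigma'$ has zero Hurewicz image modulo $2$. Hence $f$ has odd degree, and $\partial f$ is twice an odd integer by (T4). But $\partial f$ is divisible by $8$, by \eqref{rel} and Lemma~\ref{l:L}. This is a contradiction.

\smallskip
\underline{Case 2. $p>q$.} Now $H_p(L;\bz/2)=0$, so $f$ has nonzero Hurewicz image in $H_p(\Omega\bs^{q+1};\bz/2)$. By (T2), $f$ has infinite order. By (T1)--(T3), $p=2q$, the Hopf invariant of $f$ is odd, and $q\in\{1,3,7\}$.

Suppose that $g_1\ge2$, so that $q\in\{3,7\}$. By \eqref{rel} and Lemma~\ref{l:L}, $\partial f$ is divisible by $2$. By (T4), there is $\eta\in\pi_{2q}(\bs^q)$ such that $f'=f-E\eta$ satisfies $\partial f'=0$. Suspensions have zero Hopf invariant, so the Hopf invariant of $f'$ is odd.

Since $\partial f'=0$, the map $f'$ lifts to the unit tangent bundle. Moving along the great circles given by the lift shows that $f'$ is homotopic to its composition with the antipodal map of $\bs^{q+1}$. That map has degree $-1$, so the stable class of $f'$ has order at most $2$. In $\bz/24$ and in $\bz/240$, such a class is divisible by $2$. By (T3), the Hopf invariant of $f'$ is even, a contradiction.
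\end{proof}

\begin{proof}[Proof of Theorem~\ref{sph}{\rm(ii)}]
By Lemma~\ref{l:top} and part (i), $g_1=1$ and $g_2=p/q\in\{1,2\}$.

If $g_2=1$, then $n_1=n_2$ and $F=\ip x{\Phi y}$ with $\Phi$ linear. By \eqref{CM} we have $|\Phi y|=1$ for unit $y$, and we obtain Example~\ref{e2}.

If $g_2=2$, then $n_1=m\in\{2,4,8\}$ and $n_2=2m-1$. We can write $F=\ip{P_xy}y$, where $P_x$ is a symmetric matrix depending linearly on $x$. The equation $|\nabla_2F|^2=4(1-F^2)$ says that $P_x^2=I$ for unit $x$. So the matrices $P_x$, with $x$ in an orthonormal basis, form a Clifford system on $\br^{2m}$, and we obtain Example~\ref{e3}.
\end{proof}

\begin{remark}\label{r:odd}
On $\bs^n\times\bs^n$ with $n$ odd, the equations \eqref{CM} have further solutions. Let $1\le k\le n$, and let $E_1,\dots,E_k$ be orthogonal matrices such that $E_i^tE_j$ is skew-symmetric for $i\ne j$, as in \cite{FKM}. Then $2\sum_i\ip{E_ix}y^2-|x|^2|y|^2$ is a solution of bidegree $(2,2)$.

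For $n=7$, let $F_0$ be any M\"unzner polynomial of degree $g$ on the octonions. Left and right multiplications by unit octonions are isometries, so $F_0(xy)$ is a solution of bidegree $(g,g)$. This is an instance of Radeschi's composed foliations \cite{Ra}. Thus all five values of $g$ occur on $\bs^7\times\bs^7$.
\end{remark}

\begin{thebibliography}{GMY2}

\bibitem[Ad]{Ad} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. \textbf{72} (1960), 20--104.

\bibitem[BB]{BB} J. Borcea and P. Br\"and\'en, \emph{Applications of stable polynomials to mixed determinants: Johnson's conjectures, unimodality, and symmetrized Fischer products}, Duke Math. J. \textbf{143} (2008), 205--223.

\bibitem[Ca1]{Ca1} \'E. Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. \textbf{17} (1938), 177--191.

\bibitem[Ca2]{Ca2} \'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

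\bibitem[CR]{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem[CLY]{CLY} J. Chen, X. Liu and W. Yang, \emph{Isoparametric submanifolds in products of space forms}, arXiv:2609.37739.

\bibitem[Chi]{Chi} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020), 225--301.

\bibitem[DDO]{DDO} J. C. D\'iaz-Ramos, M. Dom\'inguez-V\'azquez and T. Otero, \emph{Cohomogeneity one actions on symmetric spaces of noncompact type and higher rank}, Adv. Math. \textbf{428} (2023).

\bibitem[FKM]{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem[GMY1]{GMY1} D. Gao, H. Ma and Z. Yao, \emph{On hypersurfaces of $\bh^2\times\bh^2$}, Sci. China Math. \textbf{67} (2024), 339--366.

\bibitem[GMY2]{GMY2} D. Gao, H. Ma and Z. Yao, \emph{Isoparametric hypersurfaces in product spaces of space forms}, Differential Geom. Appl. \textbf{95} (2024).

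\bibitem[GH]{GH} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. \textbf{26} (1987), 429--459.

\bibitem[KNT]{KNT} J. Kim, Y. Nikolayevsky and R. Tojeiro, \emph{Hypersurfaces with constant sectional curvature of a product of two space forms}, arXiv:2610.15489.

\bibitem[LP1]{LP1} R. F. de Lima and G. Pipoli, \emph{Isoparametric hypersurfaces of $\bh^n\times\br$ and $\bs^n\times\br$}, preprint, 2024.

\bibitem[LP2]{LP2} R. F. de Lima and G. Pipoli, \emph{Isoparametric hypersurfaces in products of simply connected space forms}, preprint, 2025.

\bibitem[Mu]{Mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I and II}, Math. Ann. \textbf{251} (1980), 57--71, and \textbf{256} (1981), 215--232.

\bibitem[Ra]{Ra} M. Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

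\bibitem[TXY]{TXY} H. Tan, Y. Xie and W. Yan, \emph{Isoparametric hypersurfaces in $\bs^n\times\br^m$ and $\bh^n\times\br^m$}, preprint, 2025.

\bibitem[To]{To} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Princeton University Press, 1962.

\bibitem[Ur]{Ur} F. Urbano, \emph{On hypersurfaces of $\bs^2\times\bs^2$}, Comm. Anal. Geom. \textbf{27} (2019), 1381--1416.

\bibitem[Wh]{Wh} G. W. Whitehead, \emph{Elements of homotopy theory}, Springer, 1978.

\end{thebibliography}

\end{document}
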